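\documentclass[11pt]{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\Om}{\Omega}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ee}{\mathcal E}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ll}{\mathcal L}
\DeclareMathOperator{\cl}{cl}

\title{On the structure of excluded minors for the class of frame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the excluded minors for the class of frame matroids, with no assumption on their connectivity.
We show that every one of them can be turned into a graphic matroid by a bounded number of elementary lifts and projections.
We also show that every excluded minor of sufficiently large branch-width arises from a graph by pinching two pairs of vertices, as do the excluded minors found by Chen and Geelen.
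\end{abstract}

\section{Introduction}

A \emph{frame} for a matroid is a basis of one of its extensions such that each element lies in the closure of at most two members of the basis.
A matroid with a frame is a \emph{frame matroid}.
Graphic matroids, bicircular matroids, and Dowling geometries are all of this kind.
Zaslavsky \cite{Zas} gave the following description of the class.
A \emph{biased graph} $\Om=(G,\Bb)$ is a graph with a set $\Bb$ of \emph{balanced} cycles, chosen so that whenever two cycles of a theta subgraph are balanced, so is the third.
Its matroid $F(\Om)$ has as circuits the balanced cycles, the thetas with no balanced cycle, and the \emph{handcuffs}: pairs of unbalanced cycles that share just one vertex (\emph{tight}), or that are disjoint and taken with a path joining them (\emph{loose}).
The frame matroids are exactly the matroids $F(\Om)$, and we say that $\Om$ \emph{represents} $F(\Om)$.

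DeVos, Funk, and Pivotto \cite{DFP} began the systematic study of the excluded minors for this class.
They found a set $\Ee$ of 18 excluded minors, and proved that any other which fails to be 3-connected is a 2-sum of $U_{2,4}$ with a 3-connected non-binary matroid.
They wondered whether frame matroids resemble graphic matroids, with finitely many excluded minors, or real-representable matroids, with infinitely many.
Funk and Mayhew \cite{FM} showed that there are finitely many of each rank, but Chen and Geelen \cite{CG}, building on work of Chen and Whittle \cite{CW}, constructed an infinite family.

An infinite set of excluded minors may be as complicated as the class it defines.
Mayhew, Newman, and Whittle \cite{MNW} proved that every real-representable matroid is a minor of an excluded minor for real-representability.
Chen and Geelen expected instead that the excluded minors for frame matroids are highly structured, and conjectured that they have bounded branch-width.
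In this paper we give a structure theorem that applies to all of them.
If $N$ is a matroid with an element $p$, then $N/p$ is an \emph{elementary projection} of $N\setminus p$, and $N\setminus p$ is an \emph{elementary lift} of $N/p$.

\begin{thm}\label{thm:near}
There is an integer $k$ such that every excluded minor for the class of frame matroids can be turned into a graphic matroid by at most $k$ elementary lifts and projections.
\end{thm}

When the branch-width is large we obtain a much more precise description.
Following Geelen, Gerards, and Whittle \cite{GGW}, call a connected graph $G$ a \emph{framework} for a matroid $M$ if $E(G)=E(M)$, $r(M)\le |V(G)|$, and for each vertex $v$, no link at $v$ is spanned by $E(G-v)$.
A cycle of $G$ is \emph{balanced} if it is a circuit of $M$.
We call $M$ a \emph{double pinch} if it has a loopless framework $G$ with vertices $a$ and $d$ such that
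\begin{itemize}
\item $G-\{a,d\}$ is connected and all of its cycles are balanced;
\item the edges of $G-d$ at $a$ fall into two nonempty classes, and a cycle of $G-d$ through $a$ is balanced exactly when it uses two edges of the same class; and
\item the same holds with $a$ and $d$ exchanged.
\end{itemize}
Splitting $a$ and $d$ according to these classes gives a graph $H$ with four terminals.
Apart from any edges joining $a$ to $d$, the matroid is determined by $H$ and a set of pairs of disjoint paths linking the terminals (Proposition \ref{prop:describe}).
The excluded minors for frame matroids in \cite{CG} are double pinches, with $H$ a chain of 4-cycles.

\begin{thm}\label{thm:pinch}
There is an integer $w$ such that every excluded minor for the class of frame matroids either has branch-width at most $w$ or is a double pinch.
\end{thm}

Thus the conjecture of Chen and Geelen holds for all excluded minors that do not have the shape of their own examples.
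Theorem \ref{thm:near} also shows that the analogy with real-representable matroids fails.
Call an unbalanced cycle of length at least two a \emph{hoop}.

\begin{cor}\label{cor:minors}
There is an integer $t$ such that if a 2-connected biased graph has $t$ disjoint hoops, then its frame matroid is not a minor of any excluded minor for the class of frame matroids.
\end{cor}

This applies, for instance, to bicircular matroids of large grids and to Dowling geometries of large rank over nontrivial groups.

After some preliminaries, in Section \ref{sec:frameworks} we treat excluded minors that have a framework.
In Section \ref{sec:hoops} we bound the number of disjoint hoops in a biased graph representing a suitable single-element deletion of an excluded minor.
Section \ref{sec:pinch} gives a condition forcing an excluded minor to be a double pinch.
In Section \ref{sec:proof} we verify this condition when the branch-width is large, and deduce the results above.

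Our description is not a complete list.
We do not determine which double pinches are excluded minors or bound their branch-width, so we do not decide the conjecture itself.
Nor do we compute $k$ or $w$.

Several of our tools have earlier sources.
Gluing two graphs along a cocircuit goes back to Tutte \cite{Tutte}, and recognising a representation from its vertex stars to Seymour \cite{Sey}.
Slilaty \cite{Sli} and DeVos and Funk \cite{DF} used disjoint unbalanced cycles and non-graphic hyperplanes to show that representations are unique.
The twist analysed in Section \ref{sec:twist} is the one exploited in \cite{CG}.

\subsection{Standard notions: connectivity and frameworks}

We follow Oxley \cite{Oxley}, and \emph{excluded minor} always refers to the class of frame matroids.
We identify a set of edges with the subgraph it forms, and discard isolated vertices.
Disjoint subgraphs are vertex-disjoint.
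A biased graph is \emph{balanced} if all of its cycles are.
In $F(\Om)$ we have $r(X)=|V(X)|-b(X)$, where $b(X)$ counts the balanced components of $\Om[X]$.

Write $\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$, and call $X$ and $Y$ \emph{skew} if this is zero.
A \emph{set} $X$ of elements of a matroid $N$ is \emph{connected} if $N|X$ is connected; for graphs and subgraphs the word has its usual meaning.
The \emph{nullity} of $X$ is $|X|-r(X)$.

Our frameworks are the connected weak frameworks of \cite{GGW}, which are shown there to be frameworks.
Part (i) below is \cite[Theorem 1.1]{GGW}, and is essentially due to Seymour \cite{Sey}.
Part (ii) is due to Bowler, Funk, and Slilaty \cite{BFS}.

\begin{thm}\label{thm:fw}
Let $G$ be a framework for a matroid $M$ with at least four elements.
\begin{enumerate}
\item[(i)] If $r(M)<|V(G)|$, then $M=M(G)$.
\item[(ii)] The balanced cycles make $G$ a biased graph $(G,\Bb)$, and the other cycles can be partitioned into sets $\Ll$ and $\Ff$ with the following properties.
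Every cycle in $\Ll$ meets every cycle in $\Ff$.
The circuits of $M$ are those of $F(G,\Bb)$, except that loose handcuffs with cycles in $\Ll$ are replaced by the union of their two cycles.
If $X$ contains a cycle in $\Ff$, then $r(X)=|V(X)|-b(X)$.
Otherwise $r(X)-r_{M(G)}(X)$ is $0$ or $1$ according as $X$ is balanced or not.
\end{enumerate}
\end{thm}

The union of two disjoint cycles in $\Ll$ is a \emph{dependent bracelet}.
Every framework for a matroid that is not frame contains one.
We shall always construct a framework by checking that each set $E(G-v)$ is a flat.

\subsection{Working with biased graphs}

Let $N=F(\Om)$.
A set $X$ is \emph{solid} if $\Om[X]$ is connected and unbalanced.
An \emph{anchor} of a matroid is a connected set whose restriction is not graphic.
An anchor is solid in every representation, and this is what allows us to compare representations.
A \emph{lollipop at $v$} is an unbalanced cycle with a path, possibly trivial, from $v$ to the cycle.
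The following facts come directly from the rank function and the list of circuits.
In the first three, every component of $\Om[X]$ is assumed to be unbalanced.

\begin{enumerate}
\item[(F1)] The set $X$ spans the balanced loops and the edges with all ends in $V(X)$, and no others.
Apart from its loops, $N/X$ is represented by deleting $V(X)$ and turning each link with one end in $V(X)$ into an unbalanced loop at its other end.
If $\Om[Y]$ is connected and has $m$ vertices in $V(X)$, then $\sqcap(X,Y)$ is $m$ if $Y$ is unbalanced, and $\max(m-1,0)$ otherwise.

\item[(F2)] Suppose $P$ avoids $\cl(X)$, is connected in $N/X$, and is not skew to $X$.
Call $V(P)-V(X)$ its \emph{interior} and $V(P)\cap V(X)$ its \emph{boundary}.
Then $P$ is solid in the representation of $N/X$ above.
So its interior has $r_{N/X}(P)$ vertices, meets every edge of $P$, and induces a connected subgraph of $\Om[P]$.
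Two such sets that are skew in $N/X$ have disjoint interiors.

\item[(F3)] Every circuit of $N/X$ has at most two vertices in $V(X)$.
An \emph{ear} of $X$ is a circuit of $N/X$ that is independent in $N$; equivalently, a minimal set outside $X$ that is not skew to $X$.
The ears are the paths meeting $V(X)$ in just their two ends, and the lollipops at a vertex of $V(X)$ that meet $V(X)$ nowhere else.
Adding an ear to a connected set gives a connected set.

\item[(F4)] A balanced subgraph \emph{hangs} if it meets the rest of the graph in just one vertex; it is then a separator of $N$.
If $\Om$ is connected and $X$ is an unbalanced component of $N$, then every component of $\Om[E-X]$ hangs from a vertex of $X$.

\item[(F5)] If $\Om$ has no hoop, then $N$ is graphic: replace each unbalanced loop by an edge to one new vertex.
If $\Om$ contains a hoop with unbalanced loops at two of its vertices, or two disjoint hoops joined by two disjoint paths, then $N$ has a $U_{2,4}$ minor.

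\item[(F6)] If $x,y$ are nonadjacent, $\Om-x$ and $\Om-y$ are balanced, and $\Om-\{x,y\}$ is connected, then $\Om$ is balanced.
Indeed, a cycle through $x$ and $y$ lies in a theta whose other two cycles each miss one of them.
\end{enumerate}

\subsection{Deleting an element}

Call an excluded minor \emph{large} if it has corank at least six and is not in $\Ee$.

\begin{lem}\label{lem:base}
Let $M$ be a large excluded minor.
\begin{enumerate}
\item[(i)] $M$ is connected, simple, and cosimple, and each of its 2-separations has a side that is a triangle.
\item[(ii)] There is an element $e$ such that $M\setminus e$ is connected, is not graphic, and has a representation $\Om$ whose hoops all lie in one block.
\end{enumerate}
\end{lem}

\begin{proof}
By \cite{DFP}, $M$ is 3-connected or is the 2-sum of a 3-connected non-binary matroid with $U_{2,4}$.
This gives (i).
We next find $e$ such that $M\setminus e$ is a series extension of a 3-connected non-graphic matroid.
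For a 2-sum, take $e$ in the copy of $U_{2,4}$.
Otherwise $M$ has a minor $K$ among $U_{2,4}$, $F_7$, $F_7^*$, $M^*(K_5)$, and $M^*(K_{3,3})$ \cite{Tutte}, and each of these has corank at most five.
Whittle \cite{Whi} proved, in dual form, that if a 3-connected matroid $M$ has a cosimple 3-connected minor $K$ of smaller corank, then for some $e$ the cosimplification of $M\setminus e$ is 3-connected and has a $K$ minor.

A representation of the 3-connected matroid has no cut vertex.
We obtain $\Om$ from it by subdividing links and replacing loops by pendant paths ending in loops.
\end{proof}

\section{Excluded minors with a framework}\label{sec:frameworks}

We show here that an excluded minor with a framework has nearly the rank function of a graph, and that many disjoint hoops prevent this.

\begin{lem}\label{lem:three}
If $G$ is a framework for a large excluded minor $M$, then
$0\le r_M(X)-r_{M(G)}(X)\le 3$ for every set $X$.
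\end{lem}

\begin{proof}
By Theorem \ref{thm:fw} it is enough to show that $\Ff$ does not contain four disjoint cycles $D_1,\dots,D_4$.
Suppose it does, and let $C\cup C'$ be a dependent bracelet.
Each $D_i$ meets both $C$ and $C'$, so $D_4$ has an edge in neither.
Restrict to $C\cup C'\cup D_1\cup D_2\cup D_3$, and suppress the vertices not on $D_1\cup D_2\cup D_3$ by contracting edges.
We obtain a framework $G'$ for a proper minor $M'$, and we keep the same names for the cycles.
Let $\Psi$ be a biased graph representing $M'$.

Let $v$ be a vertex of $G'$ not on $D_1$.
One of $D_2,D_3$ avoids $v$, and is joined to $D_1$ by a path in $C-v$ and by a path in $C'-v$.
By (F4) and (F5) these two cycles and two paths form an anchor $X_v$ that contains $D_1$ and avoids $v$.
Every union of sets $X_v$ is an anchor, and has as many vertices as its rank in both $G'$ and $\Psi$.
By inclusion--exclusion, the sets $X_v$ have the same number of common vertices in $\Psi$ as in $G'$, namely $|D_1|$.
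Since $D_1$ is independent, every component of $\Psi[D_1]$ is therefore unbalanced.
The same holds for $D_2$ and $D_3$.
As $D_1\cup D_2\cup D_3$ is a basis, the vertex sets of the three $D_i$ partition $V(\Psi)$.

Both $G'$ and $\Psi$ give representations of $M_1=M'/(D_2\cup D_3)$ as in (F1).
In both graphs, the edges meeting $V(D_1)$ are those outside $\cl(D_2\cup D_3)$, and those among them that are outside $\cl(D_1)$ become unbalanced loops.
From $G'$ we see that the edges of $C$ meeting $V(D_1)$ are partitioned into circuits of $M_1$, each containing such a loop.
The same holds for $C'$, and each circuit from $C$ is skew in $M_1$ to each circuit from $C'$.
In the representation coming from $\Psi$, these circuits are solid, so skew ones are disjoint.
Thus in $\Psi$ no vertex of $D_1$ meets both $C$ and $C'$.
By symmetry no vertex at all does, which is impossible as $C\cup C'$ is a circuit.
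\end{proof}

\begin{lem}\label{lem:far}
Suppose $M'$ is a graphic matroid on $E(M)$, and the values of $r_M-r_{M'}$ lie in an interval of length $k$.
Then no minor of $M$ has a representation with $10k+5$ disjoint hoops in one block.
\end{lem}

\begin{proof}
Suppose there is such a representation.
Join each hoop by two disjoint paths to the union of the others.
A digraph with outdegrees at most two has a stable set containing a fifth of its vertices, so we may select $2k+1$ hoops whose paths all end on unselected hoops.
Contract the unselected hoops, and all but the first edge of each path from a selected hoop.
By (F5), $M$ has a direct sum of $2k+1$ copies of $U_{2,4}$ as a minor.
The hypothesis is inherited by minors, so we may assume $M$ is this direct sum.

Let $\delta=r_M-r_{M'}$.
Among unions of summands, let $X$ minimise $\delta$, and subject to this be minimal.
Removing a summand from $X$ increases $\delta$.
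So by submodularity of $r_{M'}$, if we build $X$ one summand at a time, each step decreases $\delta$.
Hence $X$ contains at most $k$ summands.
Each other summand has rank at most two in the graphic matroid $M'/X$, and so contains a pair of rank at most one there.
Adding these pairs to $X$ increases $\delta$ by at least $k+1$, a contradiction.
\end{proof}

\section{Disjoint hoops}\label{sec:hoops}

\begin{thm}\label{thm:hoops}
There is an integer $t_0$ such that, for $M$, $e$, and $\Om$ as in Lemma \ref{lem:base}, $\Om$ has fewer than $t_0$ disjoint hoops.
\end{thm}

We prove this through three lemmas.
Many disjoint hoops give one of two configurations, and from either we assemble a framework for $M$ out of representations of its proper minors.

\subsection{Two skew anchors}

\begin{lem}\label{lem:two}
If a large excluded minor $M$ has two skew connected sets, each of rank at least six and each with a $U_{2,4}$ minor, then $M$ has a framework.
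\end{lem}

\begin{proof}
Choose such sets $F_1,F_2$ with $F=F_1\cup F_2$ maximal; both are flats.
Fix a $U_{2,4}$ minor of each, and call the remaining elements of $F$ \emph{spare}.
An element outside a connected minor of a connected matroid can be deleted or contracted so as to keep both connectivity and the minor \cite[Proposition 4.3.6]{Oxley}.
So for each spare $g\in F_i$ there is $M_g\in\{M\setminus g,M/g\}$ in which $F_i-g$ and $F_{3-i}$ are skew anchors.
Note that $M_g/(F_i-g)=M/F_i$.

\begin{claim} $F$ spans $M$. \end{claim}

\begin{proof}[Proof of claim]
Suppose $P$ is a component of $M/F$ of positive rank.
Then $P$ is not a coloop, and $\sqcap(P,F)=\sqcap(P,E-P)\ge1$.

Let $Q\subseteq P$ be connected in $M/F$ and not skew to $F$.
Suppose $\Psi$ represents either $M|(F\cup Q)$, or $M_g|((F-g)\cup Q)$ for a spare $g\in F_1-\cl(F_2\cup Q)$.
We show that
\begin{equation}\label{eq:Q}
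\text{$Q$ is balanced in $\Psi$ and has two boundary vertices, so $\sqcap(Q,F)=1$.}
\end{equation}
Passing to $M_g$ leaves the ranks of subsets of $F_2\cup Q$ unchanged, and changes the ranks of all sets containing $F_1$ equally.
It therefore affects none of the values of $\sqcap$ used here.
Let $Q_i$ consist of the edges of $Q$ not meeting $V(F_{3-i})$.
Then $F_i\cup Q_i$ is skew to $F_{3-i}$, so by maximality $Q_i$ is skew to $F_i$.
As $Q$ is not skew to $F$, it meets both $V(F_1)$ and $V(F_2)$.
By (F1) and (F2) each $Q_i$ is balanced with one vertex in $V(F_i)$, and (F6) gives (\ref{eq:Q}).

For any set $X$ outside $F$, $\sqcap(X,F)$ is the nullity of $X$ in $M/F$ minus its nullity in $M$.
Either $P$ is a circuit of $M/F$, or it has a proper subset, connected in $M/F$, whose nullity there is one less.
Applying (\ref{eq:Q}) to that subset, unless it is skew to $F$, we find in all cases that $\sqcap(P,F)\le2$.
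Hence $F_1\cap\cl(F_2\cup P)$ has rank at most two.
As $F_1$ is connected and of rank at least six, it has at least five elements outside this set, and one of them is spare.
So (\ref{eq:Q}) applies with $Q=P$.
By Lemma \ref{lem:base}(i), $P$ is a triangle.
But a balanced triangle with two boundary vertices has an edge missing its interior, contrary to (F2).
\end{proof}

Let $L=E-F$, and choose $c\in L$.
In a representation of $M\setminus c$, the sets $V(F_1)$ and $V(F_2)$ partition the vertices, and each edge of $L-c$ joins them.
By (F5), $F_1$ contains at least six links.
If $g$ is one of these, then $F_2+g$ spans no element of $L-c$, and it spans $c$ for at most one choice of $g$.
So there is a spare $g\in F_1$ with $\cl(F_2+g)\cap L=\emptyset$.
Choose a spare $h\in F_2$ in the same way.

Let $\Psi_g$ and $\Psi_h$ represent $M_g$ and $M_h$.
In each, the vertex sets of the two anchors partition the vertices, and every edge of $L$ joins them.
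Form $G$ from $\Psi_h[F_1]$ and $\Psi_g[F_2]$ by giving each edge of $L$ its end in each of these subgraphs.
Then $G$ is connected and has $r(M)$ vertices.
For a vertex $v$ of $F_2$, the set $E(G-v)=E(\Psi_g-v)+g$ is a flat of $M$, and similarly for a vertex of $F_1$.
So $G$ is a framework.
\end{proof}

\subsection{Sunflowers}

A \emph{sunflower} in $\Om$ consists of an anchor $R$ that is a flat, together with the vertex sets $Z_1,\dots,Z_t$ of the components of $\Om-V(R)$, such that one of the following holds.
\begin{enumerate}
\item[(A)] Each $Z_i$ contains a hoop, and all the $Z_i$ have the same set of $m\ge2$ neighbours.
\item[(B)] Each $Z_i$ has exactly $m=2$ neighbours, $u$ and $x_i$, where the $x_i$ are distinct, and $Z_i+x_i$ contains a hoop.
Moreover $R$ contains anchors $K,K'$ that avoid all the $x_i$ and have only the vertex $u$ in common.
\end{enumerate}
Its \emph{order} is $m$, and its \emph{petals} are the sets $P_i$ of edges meeting $Z_i$.

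\begin{lem}\label{lem:ramsey}
For every function $f\colon\mathbb N\to\mathbb N$ there is an integer $t_0$ with the following property.
Suppose $F(\Om)$ is connected, the hoops of $\Om$ lie in one block, and $\Om$ has $t_0$ disjoint hoops.
Then either $F(\Om)$ has two sets as in Lemma \ref{lem:two}, or $\Om$ has a sunflower of some order $m$ with at least $f(m)$ petals.
\end{lem}

\begin{proof}
Call a connected subgraph \emph{heavy} if it has three disjoint hoops and its matroid has a $U_{2,4}$ minor.
By (F4), the component of that matroid containing the hoops has rank at least six and has such a minor.
So we may assume that no two heavy subgraphs are disjoint.

A \emph{triple} $Q$ consists of loose handcuffs $Q^-$ whose cycles are hoops, a third hoop disjoint from $Q^-$, and a path from that hoop to $Q^-$.
Its vertices are covered by two disjoint paths.
Suppose a hoop is joined by two disjoint paths to a disjoint union of triples and such handcuffs.
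These paths can be continued disjointly until they reach hoops.
So by (F5), the hoop, the paths, and the one or two subgraphs in which they end form a heavy subgraph.

Let $s=f(2)+31$.
Choose $\nu\le s$ as large as possible so that $\Om$ has $\nu$ triples and $t_0-6s\nu$ \emph{marked} hoops, all pairwise disjoint.

\paragraph{Case 1. $\nu<s$.}
Let $W$ be the vertex set of the triples.
A component of $\Om-W$ contains at most two marked hoops, since otherwise shortest paths would give a further triple meeting only three of them.
Consider the components that contain a marked hoop.
Suppose $7s$ of them have distinct neighbours in $W$.
The $2\nu$ paths covering $W$ then contain $\nu+1$ disjoint subpaths, each with three of these neighbours.
This gives $\nu+1$ disjoint triples meeting at most $6s$ marked hoops, a contradiction.
By K\H{o}nig's theorem, all but at most $7s$ of the components have all their neighbours in one set of at most $7s$ vertices.

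So if $t_0$ is large enough, there is a set $A$ that is the neighbourhood of $f(|A|)+3$ of these components.
Set three of them aside, call the others $Z_i$, and let $R$ be the set of edges meeting no $Z_i$.
Since the hoops lie in one block, each hoop in these components has two disjoint paths to $A$.
Thus $|A|\ge2$, and the three components set aside give $R$ a $U_{2,4}$ minor.
Each vertex of $A$ lies on handcuffs in $R$.
So a subgraph hanging from the non-graphic component of $R$ would hang in $\Om$.
By (F4), $R$ is an anchor, and we have a sunflower of type (A).

\paragraph{Case 2. $\nu=s$.}
Let the triples be $Q_i$, with third hoops $C_i$.
Two disjoint paths from $C_s$ to the other triples give a heavy subgraph.
Its vertex set $W$ is covered by at most seven disjoint paths and meets at most three triples; discard those triples.
As $\Om-W$ has no heavy subgraph, Menger's theorem gives for each remaining $i$ a vertex $x_i$ separating $C_i$ in $\Om-W$ from $Q_i^-$ and the other triples.
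Necessarily $x_i\in V(Q_i)$.
Let $Z_i$ be the vertex set of the component of $\Om-W-x_i$ containing $C_i-x_i$, and choose $x_i$ so that $Z_i$ is minimal.
The sets $Z_i\cup V(Q_i)$ are pairwise disjoint, since $x_i\notin Z_j$ for $j\neq i$.

The set $N_i$ of neighbours of $Z_i$ in $W$ is nonempty, since the hoops lie in one block.
For $p\in N_i$ there are disjoint paths through $Z_i$ from $C_i$ to $p$ and to $x_i$.
Otherwise a single vertex would separate $C_i$ from both; it would lie in $Z_i$, contradicting minimality.
Consequently a path in $W$ meeting both $N_i$ and $N_j$ forms a heavy subgraph with $Z_i$, $Z_j$, $Q_i$, and $Q_j$.

Call a subpath of one of the covering paths \emph{rich} if it meets four of the sets $N_i$.
There is a rich subpath, and no two are disjoint, so all of them contain one vertex $u$.
Then $W-u$ is covered by at most eight paths that are not rich.
Hence $N_i=\{u\}$ for all but at most 24 indices, which we discard.
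Four of the others give anchors $K,K'$ meeting only in $u$.
At least $f(2)$ further indices remain.

For each of these further indices, enlarge $Z_i$ as far as possible subject to the following: it induces a connected subgraph, its neighbours are $u$ and a vertex $x_i$ of $Q_i$, and it avoids the hoops of $Q_i^-$ and every other triple not discarded.
As before the sets $Z_i\cup V(Q_i)$ are disjoint.
Let $R$ be the set of edges meeting none of the enlarged sets.
The graph $\Om[R]$ is connected, since each $C_i$ has a path to $K$ avoiding $u$.

Suppose $R$ is not an anchor.
By (F4) some subgraph $Y$ hangs from a vertex $y$ of the component of $R$ containing $K$.
As $Y$ does not hang in $\Om$, some $x_i$ lies in $Y-y$.
Each graph $Q_j-Z_j$ is connected and contains a hoop of $R$.
Hence $y\in V(Q_i)$, and $Y-y$ meets no other triple that was not discarded.
We can therefore add to $Z_i$ the component of $Y-y$ containing $x_i$, a contradiction.
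So we have a sunflower of type (B).
\end{proof}

\begin{lem}\label{lem:petals}
Let $M$, $e$, and $\Om$ be as in Lemma \ref{lem:base}.
If $\Om$ has a sunflower of order $m$ with at least $8^{m^2}+6$ petals, then $M$ has a framework.
\end{lem}

\begin{proof}
By (F4) the petals are the components of $(M\setminus e)/R$.
They are solid, so $\sqcap(P_i,R)=m$, and the union of $R$ with any petals is an anchor.
Let $I_i\subseteq P_i$ be a tree on $Z_i$ and one of its neighbours, namely $x_i$ in case (B).
Then $I_i$ is a basis of $P_i$ in $M/R$.
Let $\Om_j$ represent $M/I_j$.

In $\Om_1$, the vertex set is partitioned into $V(R)$ and the interiors of the petals other than $P_1$, by (F2).
So $e$ is spanned in $M$ by $R$, $P_1$, and two other petals.
Add $e$ and these three petals to $R$, and renumber the rest.
The petals are now the components of $M/R$, and $\Om_j$ contains a representation of the anchor $E-P_j$, which spans $M/I_j$.

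\begin{claim}
In $\Om_j$, each $P_i$ with $i\ne j$ is solid and has $m$ boundary vertices.
The elements of $P_j-I_j$ that are not loops of $M/I_j$ have their ends in a set of $m$ vertices, which we call the boundary of $P_j$.
In case (A) all the boundaries are equal.
In case (B), $K$ and $K'$ have one common vertex, again called $u$; each $P_i$ has boundary $\{u,x_i\}$ for some $x_i\notin V(K)$; and the $x_i$ with $i\ne j$ are distinct.
\end{claim}

\begin{proof}[Proof of claim]
In case (A), $P_i$ is not graphic in $M/R$, so it is solid by (F2) and (F5).
Any two petals have $\sqcap=m$, so their boundaries agree.
Also $P_j-I_j$ lies in both $\cl(R)$ and $\cl(P_i)$ in $M/I_j$.

In case (B), $\sqcap(K,K')=1$ and
\[ \sqcap(P_i,K)=\sqcap(P_i,K')=\sqcap(P_i,K\cup K')=1. \]
If $P_i$ were balanced, it would have exactly two vertices in each of $V(K)$, $V(K')$, and their union, which is impossible.
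So $P_i$ is solid and meets $K\cup K'$ just in $u$.
Two petals have $\sqcap=1$, so the $x_i$ are distinct.
From $\Om/I_j$ we see that $P_j-I_j$ has a basis $\{b,c\}$ in $M/I_j$ satisfying the displayed equations, with neither element spanned by $K\cup K'$.
The edges $b$ and $c$ therefore share a vertex in $\Om_j$, and the same argument shows that $\{b,c\}$ is solid and meets $K\cup K'$ just in $u$.
\end{proof}

\begin{claim}
Each petal $P$ has a family of at most $8^m$ subsets with the following property.
In each $\Om_j$ with $P_j\ne P$, for each boundary vertex $w$ of $P$, other than $u$ in case (B), some member of the family is a lollipop at $w$ containing no other boundary vertex.
\end{claim}

\begin{proof}[Proof of claim]
Let $C$ be the hoop of $P$ in $\Om$ given by the definition of a sunflower.
Suppose first that $C$ avoids the boundary.
Let $T\subseteq P$ consist of $C$, two disjoint paths from $C$ to the boundary, and further paths attaching the remaining boundary vertices, so that $T$ has just one cycle and its leaves are the boundary vertices.
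Otherwise we are in case (B) and $C$ contains the boundary vertex other than $u$.
Then let $T$ consist of $C$ and a path from $u$ to an interior vertex of $P$ on $C$.

In both cases $T$ is independent, $\sqcap(T,R)=m$, and $T$ is connected in $M/R$.
There it is represented by a subdivision of a graph with at most $3m$ edges, so it has at most $8^m$ circuits.
These circuits form our family; a lollipop of the required kind inside $T$ is one of them, by (F3).

In $\Om_j$, (F1) and (F2) show that $T$ is solid, contains the whole boundary, has just one cycle, and has connected interior.
In the first case $T$ is not graphic in $M/R$, so its cycle avoids the boundary and the lollipops exist.
In the second case $T$ is an ear of $K$, so it is a lollipop at $u$.
It is not a cycle through both boundary vertices, since its interior is connected.
So $u$ is a leaf, and $T-u$ contains the required lollipop.
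\end{proof}

Fix two petals $P'$ and $P''$.
By the pigeonhole principle there are two other petals, say $P_1$ and $P_2$, such that the same sets serve as these lollipops in $\Om_1$ and $\Om_2$: those of $P'$ in case (A), and those of both $P'$ and $P''$ in case (B).

\begin{claim}
The boundary of $P_1$ can be labelled $w_1,\dots,w_m$ in each of $\Om_1$ and $\Om_2$ so that, for each $k$, some set $Y_k\subseteq E-(P_1\cup P_2)$ is solid in both graphs and in both contains $w_k$ and no other $w_l$.
\end{claim}

\begin{proof}[Proof of claim]
In case (A) use the lollipops of $P'$.
In case (B) use $K$ for $u$; it remains to treat $x_1$.
Let $x'$ and $x''$ be the boundary vertices of $P'$ and $P''$ other than $u$.
There is a path from $x_1$ to $x'$ in $\Om_2-u$.
Otherwise the cut vertex $u$ gives a partition of $E-I_2$ with $\sqcap\le1$ in $M/I_2$, having $P_1$ and $P'$ on opposite sides and $P_2-I_2$ within one side.
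Adding $I_2$ to that side contradicts Lemma \ref{lem:base}(i), since each petal has rank at least three.

Take a shortest path in $\Om_2-u$ from $x_1$ to $\{x',x''\}$, say ending at $x'$.
Its edges lie in $R$.
Let $Y$ be its union with the lollipop of $P'$.
In $\Om_2$, the set $Y$ is a lollipop at $x_1$, an ear of $P_1$, and disjoint from $P''$.
So in $M/I_1$ it is an ear of $P_1-I_1$ and is skew to $P''$.
In $\Om_1$ it contains an unbalanced cycle, so by (F3) it is a lollipop containing exactly one of $u$ and $x_1$.
Being skew to $P''$, it avoids $u$.
\end{proof}

Let $G$ be the union of $\Om_1[E-P_1]$ and $\Om_2[P_1]$, with the vertices $w_k$ identified, and let $Z$ be the interior of $P_1$.
Then $G$ is connected and has $r(M)$ vertices.
We check that each $E(G-v)$ is a flat.
If $v\in Z$, this holds because $P_1$ is a component of $M/R$, and the edges of $P_1$ not at $v$ form a flat of that component.
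If $v\notin V(P_1)$, then $E(G-v)-I_1$ is the closure of $E(\Om_1-v)$ in $M/I_1$.

Finally let $v=w_k$, and put $H=E(G-v)-P_1$.
This is a flat of $M\setminus P_1$, and it contains each $Y_l$ with $l\ne k$.
Let $J\subseteq P_1$ be a tree on $Z$ and one such $w_l$.
From $\Om_2$ we see that $J$ is skew to $E-P_1$, and that $J$ and these sets $Y_l$ span all edges of $P_1$ not at $v$.
Thus $\cl(E(G-v))=\cl(H\cup J)$, and this flat meets $E-P_1$ in $H$.
If it contained an edge of $P_1$ at $v$, it would contain all of $P_1$.
Then $r(H\cup P_1)=r(H)+|Z|$, so $H$ would span $P_1-I_1$ in $M/I_1$.
But $P_1-I_1$ has rank $m$ there, so in $\Om_1$ it has an edge at $w_k$ that $H$ does not span.
Hence $E(G-v)$ is a flat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hoops}]
Take $t_0\ge35$ from Lemma \ref{lem:ramsey}, with $f(m)=8^{m^2}+6$.
If $\Om$ has $t_0$ disjoint hoops, then $M$ has a framework by Lemma \ref{lem:two} or \ref{lem:petals}.
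This contradicts Lemmas \ref{lem:three} and \ref{lem:far}.
\end{proof}

\section{Double pinches}\label{sec:pinch}

We first record the description promised in the introduction.
Let $M$ be a double pinch with framework $G$.
Delete the edges joining $a$ to $d$, and split $a$ into $t_1,t_2$ and $d$ into $t_3,t_4$ according to their classes, obtaining a graph $H$.
A \emph{linkage} is the union of two disjoint paths of $H$ whose ends are these four \emph{terminals}.

\begin{prop}\label{prop:describe}
A subset of $E(H)$ is independent in $M$ if and only if it is a forest of $H$, has no component containing all four terminals, and contains no linkage that is a circuit of $M$.
\end{prop}

\begin{proof}
Consider a cycle of $G$ through $a$ and $d$, using no edge $ad$.
It lies in a theta whose other cycles each contain just one of $a,d$.
So if it uses edges of the same class at one of these vertices, its bias is determined by its classes at the other.
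It follows that a cycle of $G$ inside $E(H)$ is a balanced cycle of $H$, an unbalanced $t_1$-$t_2$ or $t_3$-$t_4$ path, or a linkage.
Any other cycle of $H$, and any tree containing all four terminals, has more edges than vertices in $G$, and so is dependent.
In $G$, each component of any other forest of $H$ has at most one cycle.
A circuit in such a forest is a balanced cycle or a dependent bracelet, and so is a linkage.
\end{proof}

\subsection{Twisted handcuffs}\label{sec:twist}

The next lemma shows that a small disagreement between two representations can arise only from a pair of pinched vertices.
It needs no connectivity hypothesis.

\begin{lem}\label{lem:twist}
Let $\Gamma$ and $\Gamma^*$ represent the same matroid, and suppose each has a vertex $h$ incident with the same set of edges, none of them loops.
Suppose that in both graphs a set $\Theta$ forms tight handcuffs with centre $h$.
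Let its edges at $h$ be $e_1,\dots,e_4$, and suppose its cycles pair them as $e_1e_2$ and $e_3e_4$ in $\Gamma$, but as $e_1e_3$ and $e_2e_4$ in $\Gamma^*$.

Then $\Gamma$ has vertices $a,d\neq h$, one on each cycle of $\Theta$, such that the component $\Gamma_0$ of $\Gamma-\{a,d\}$ containing $h$ is balanced.
Moreover, for each $v\in\{a,d\}$ the edges from $v$ to $\Gamma_0$ fall into two nonempty classes, and two of them form a balanced cycle with a path of $\Gamma_0$ exactly when they are in the same class.
\end{lem}

\begin{proof}
An \emph{$i$-leg} is the edge set of a path in $\Theta$ that starts at $h$ with $e_i$.
It is \emph{common} if it is an $i$-leg in both graphs.
Let $A$ and $D$ be the longest common 1-leg and 4-leg, and let them end in $\Gamma$ at $a$ and $d$.
Call a path of $\Gamma[\Theta]$ \emph{clear} if neither $a$ nor $d$ is one of its internal vertices.
Every common leg is clear.
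For 1-legs and 4-legs this follows from maximality.
A common 2-leg shares no edge with $A$, since they lie on different cycles of $\Gamma^*$, and likewise a common 3-leg shares no edge with $D$.

\begin{claim}
In $\Gamma$, every ear $R$ of $\Theta$ either meets $\Theta$ only in $\{a,d\}$, or is a path forming a balanced cycle with a clear path.
\end{claim}

\begin{proof}[Proof of claim]
The series classes of the restriction to $\Theta\cup R$ partition $\Theta$.
This partition depends only on the matroid, and can be read from either graph by the following table.
Here $C,C'$ are the two cycles of $\Theta$, in either order.
The legs $L,L'$ run from $h$ in the two directions around $C$ until they reach $R$, and $I$ is the remainder of $C$.
In the last three rows, $K,K'$ are the corresponding legs of $C'$.
\begin{center}
\begin{tabular}{clll}
 & the ear $R$ & balanced cycles & partition of $\Theta$\\ \hline
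1 & lollipop at $h$ & none & $C,\ C'$\\
2 & path from $h$ to $C-h$ & none & $L,\ L',\ C'$\\
3 & & $L\cup R$ & $L,\ \Theta-L$\\
4 & lollipop at a vertex of $C-h$ & none & $L,\ L',\ C'$\\
5 & path with both ends in $C-h$ & none & $L,\ L',\ I,\ C'$\\
6 & & $I\cup R$ & $I,\ \Theta-I$\\
7 & & $L\cup R\cup L'$ & $L,\ L',\ I\cup C'$\\
8 & path from $C-h$ to $C'-h$ & none & $L,\ L',\ K,\ K'$\\
9 & & $L\cup R\cup K$ & $L,\ K,\ L'\cup K'$\\
10 & & $L\cup R\cup K$, $L'\cup R\cup K'$ & $L\cup K,\ L'\cup K'$
\end{tabular}
\end{center}
A class containing exactly one $e_i$ is always a leg, so it is a common leg.
This proves the claim when $R$ is of type 3, 7, or 9 in $\Gamma$.
For types 4 and 8 it shows that $R$ meets $\Theta$ only in $\{a,d\}$.

Types 1 and 2 cannot occur in $\Gamma$.
For then $R$ has an edge at $h$, so it has type 1, 2, or 3 in $\Gamma^*$, and the class $C'$ would be a cycle of $\Theta$ in both graphs.
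Type 5 is recognised by its partition, and is excluded for the same reason.

Suppose $R$ has type 6.
It then has type 6 in $\Gamma^*$, so $I$ is a path of $\Theta-h$ in both graphs.
If $a$ were an internal vertex of $I$, then $I$ would share an edge with $A$, and $A\cup I$ would be a longer common 1-leg.
The same applies to $d$, so $I$ is clear.

Finally suppose $R$ has type 10.
As it has no edge at $h$, it has type 10 in $\Gamma^*$.
Its classes pair the edges $e_i$ differently from the cycles of either graph.
So one class is $L_1\cup L_4=L_1^*\cup L_4^*$, where $L_i$ and $L_i^*$ are $i$-legs of $\Gamma$ and $\Gamma^*$.
If $L_1\subsetneq A$, then $L_1^*$ does not contain $A$, so $L_1^*\subseteq A$.
Intersecting the class with $A$ gives $L_1^*=L_1$.
Then $L_4$ is common as well, and $L_1\cup L_4$ is clear.
The same holds if $L_4\subsetneq D$.
Otherwise $A\subseteq L_1$ and $D\subseteq L_4$, and the other class is clear.
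\end{proof}

The graph $T=\Gamma[\Theta]-\{a,d\}$ is a tree containing $h$.
Extend it to a spanning tree of $\Gamma_0$.
An unbalanced fundamental cycle would give an ear in $\Gamma_0$ that is either a lollipop or a path forming an unbalanced cycle with $T$.
So by the claim, $\Gamma_0$ is balanced.

By the theta property, forming a balanced cycle with a path of $\Gamma_0$ is then an equivalence relation on the edges from $v$ to $\Gamma_0$, and does not depend on the path.
The two edges of $\Theta$ at $v$ are inequivalent.
Any other such edge begins an ear from $v$ to $T$, and so by the claim is equivalent to one of these two.
\end{proof}

\subsection{Gluing along a cocircuit}

Suppose the ground set of a connected matroid $N$ is partitioned into sets $F$, $Y$, and $B$.
We call $(F,Y,B)$ a \emph{graphic cut} if $F$ is nonempty, connected, and skew to $B$, and there is a connected loopless graph $J$ with a vertex $o$ such that $N/F=M(J)$, the edges at $o$ are those of $Y$, and $J-o$ is connected.
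Put $S=V(J)-o$.
Then $r(N)=r(F)+|S|$, and $F$ is a connected hyperplane of $N/B$.

Let $\Gamma$ represent $N/B$, and suppose $Y$ is the set of edges at a vertex $h$ of $\Gamma$.
Form $G(\Gamma)$ from the disjoint union of $\Gamma-h$ and $J-o$ by giving each edge of $Y$ its end in $S$ and its end in $\Gamma-h$.
A loop at $h$ becomes a loop at its end in $S$.
Each set $E(G(\Gamma)-v)$ is a flat of $N$, since it comes from a flat of $N/B$ or of $N/F$.

\begin{lem}\label{lem:tutte}
If $(F,Y,B)$ is a graphic cut of $N$ and $N/B$ is graphic, then $N$ is graphic.
\end{lem}

\begin{proof}
Let $N/B=M(\Gamma)$ with $\Gamma$ connected.
As $F$ is a connected hyperplane, $Y$ is the set of edges at a vertex.
Then $G(\Gamma)$ is a framework with $r(N)+1$ vertices, and Theorem \ref{thm:fw}(i) applies.
\end{proof}

\begin{thm}\label{thm:cut}
Suppose a large excluded minor $M$ has a graphic cut $(F,Y,B)$ in which $F$ is an anchor and $B$ contains a circuit.
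Then $M$ is a double pinch.
\end{thm}

\begin{proof}
Let $\Gamma$ be any representation of $M/B$.
There $F$ is solid, and $Y$ is not skew to $F$ since $M$ is connected.
By (F2), $Y$ is the set of edges at the only vertex $h$ outside $V(F)$.
So $G(\Gamma)$ is a framework for $M$, and it has a dependent bracelet.
It has no loop.
For a loop at $v$ would miss one cycle of the bracelet and so form a circuit with it, whereas $E(G(\Gamma)-v)$ is a flat.
Thus $\Gamma$ is loopless, and is obtained from $G(\Gamma)$ by contracting the connected balanced subgraph $B$.

Choose $g$ in a circuit contained in $B$.
Let $\Psi$ and $\Psi^*$ represent $M\setminus g$ and $M/g$.
Contracting $B-g$ in these gives representations $\Gamma$ and $\Gamma^*$ of $M/B$.
Put $G=G(\Gamma)$ and $G^*=G(\Gamma^*)$.

\begin{claim}
Every dependent bracelet of $G$ contains $g$, and no dependent bracelet of $G^*$ does.
\end{claim}

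\begin{proof}[Proof of claim]
Suppose $C_1\cup C_2$ is a dependent bracelet of $G$ avoiding $g$.
It is a circuit of $M\setminus g$; we obtain a contradiction by showing that $C_1$ and $C_2$ are disjoint in $\Psi$.
Each $C_i-F$ is a union of cycles of $J$ through $o$, which we call \emph{segments}.
Any two segments meet only in $o$.
So they are skew circuits of $(M\setminus g)/F$, and they are independent in $M\setminus g$.
By (F2), in $\Psi$ each segment is connected, and no two share a vertex outside $V(F)$.

As $B-g$ is skew to $F$, each component of $\Psi[B-g]$ that meets $V(F)$ is balanced and meets it once.
Hence $\Psi[F]=\Gamma[F]=G[F]$.
Suppose a segment of $C_i$ contains $q\in V(F)$ in $\Psi$.
It then has a path, with edges in $B$, from $q$ to an end of one of its edges $y\in Y$.
So $y$ is incident with $q$ in $\Gamma$, and $q$ lies on $C_i$ in $G$.
Thus $C_1$ and $C_2$ share no vertex of $F$ in $\Psi$ either.

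If a dependent bracelet of $G^*$ contains $g$, then removing $g$ leaves a circuit of $M/g$.
The same argument applies in $\Psi^*$, with $J/g$ in place of $J$.
\end{proof}

Both cycles of each dependent bracelet $C_1\cup C_2$ of $G$ meet $S$.
For suppose $g\in C_1$ and $C_2$ avoids $S$.
Since $B-g$ spans $g$, the subgraph $(C_1\cup B)-g$ is unbalanced, and one of its cycles forms a dependent bracelet with $C_2$, contrary to the claim.
Fix a dependent bracelet $Z=C_1\cup C_2$ of $G$.
It follows that
\begin{equation}\label{eq:meet}
\text{every unbalanced cycle of $G-S$ meets both $C_1$ and $C_2$.}
\end{equation}

In $\Gamma$, the set $Z-B$ consists of some number $n$ of cycles, pairwise meeting just in $h$.
Call these \emph{strands}.
Each $C_i$ contains an unbalanced strand, since $C_i\cup B$ is unbalanced.
Let $j\ge2$ be the number of unbalanced strands.
The components of $Z-B$ in $M/B$ are the balanced strands and the union $\Theta$ of the unbalanced strands.
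In particular $Z-B$ has nullity $n-1$.

Now consider $\Gamma^*[Z-B]$.
Each of its vertices has degree at least two, $h$ has degree $2n$, and it has at most $n-1$ more edges than vertices.
It is connected, because each matroid component has an edge at $h$.
So it too consists of $n$ strands.
The balanced strands are the components with just two edges in $Y$, so these are the same in both graphs.
If $j\ge3$, the unbalanced strands are the series classes of $\Theta$, so these are also the same.

But the strands cannot pair the edges of $Z\cap Y$ in the same way in both graphs.
If they did, the circuit $Z$ would form two disjoint cycles in $G^*$, contrary to the claim.
So $j=2$, and $\Theta$ satisfies the hypotheses of Lemma \ref{lem:twist}.
We obtain vertices $a$ on $C_1$ and $d$ on $C_2$.
Since $B$ is connected and balanced, the conclusions of that lemma hold also for the component of $G-\{a,d\}$ containing $S$.

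It remains to exclude any other component $P$ of $G-\{a,d\}$.
Neither $C_1$ nor $C_2$ can enter $P$.
By (\ref{eq:meet}), the subgraphs induced by $V(P)+a$ and $V(P)+d$ are balanced.
By (F6), the set $X$ of edges meeting $P$ is balanced, so $\sqcap(X,E-X)\le1$, with equality only if $X$ meets both $a$ and $d$.
Lemma \ref{lem:base}(i) forces $X$ to be a triangle through $a$ and $d$.
This is impossible, since $X$ contains no edge $ad$.
\end{proof}

\section{Proof of Theorems \ref{thm:near} and \ref{thm:pinch}}\label{sec:proof}

\subsection{Finding a graphic cut}

A \emph{wall} is a subdivision of a hexagonal grid with equally many rows and columns.
Every graph of large enough tree-width contains a wall of any given size \cite{RS}.
We use the following evident property.
Given boundedly many vertices of a large enough wall, there is a 2-connected subgraph of the wall that contains them and is disjoint from a subwall of any given size.

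Let $N=F(\Om)$ be connected and not graphic.
For a vertex set $S$, put $F_S=E(\Om-S)$.
Call a nonempty set $S$ a \emph{pocket} if it induces a connected subgraph, and $F_S$ is a connected unbalanced set whose vertex set is $V(\Om)-S$.
If $X$ is any connected unbalanced set, then the vertex set $S$ of each component of $\Om-V(X)$ is a pocket.
This follows from (F4), since a subgraph hanging from the component of $F_S$ containing $X$ would hang in $\Om$.

\begin{lem}\label{lem:shrink}
Let $S$ be a pocket or all of $V(\Om)$, and let $W$ be a balanced wall with its vertices in $S$.
Let $P_1,\dots,P_c$ be hoops or paths, possibly trivial, each with at most two vertices in $W$.
If $W$ is large enough in terms of $c$ and $n$, then there is a pocket $S'\subseteq S$ that contains a subwall of size $n$, avoids each $P_j$, and avoids a connected subgraph of $W$ containing all vertices of $W$ on the $P_j$.
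\end{lem}

\begin{proof}
We begin with an observation.
Let $X$ be a connected set, and let $H'\subseteq H\subseteq X$ be 2-connected balanced subgraphs such that $H'$ contains every vertex of $H$ meeting $X-H$.
Then $X'=(X-H)\cup H'$ is connected, and is unbalanced if $X$ is.
Indeed, $X/H$ and $X'/H'$ are the same biased graph, so a separator of $X'$ avoiding $H'$ would be a separator of $X$.

Each edge $p\notin W$ lies in a circuit $Q_p$ of $N/W$ that is not skew to $W$, as $N$ is connected.
A circuit has maximum degree at most four, so $Q_p$ has at most four ends of edges in $V(W)$.
The set $W\cup Q_p$ is connected.

We next find a connected unbalanced set $X\supseteq W\cup F_S$ such that $X-W$ meets $W$ in boundedly many vertices.
If $S$ is a pocket, take $W\cup F_S\cup Q_p$ with $p\in F_S$.
Otherwise let $H$ be a maximal connected balanced set containing $W$, and let $Q$ be a circuit of $N/H$ not skew to $H$.
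Then $H\cup Q$ is connected and unbalanced.
The graph $H$ is 2-connected, so each of its at most four vertices on $Q$ lies in $W$ or on a path of $H$ meeting $W$ in just its two ends.
By the observation, $W$, $Q$, and these paths form a suitable set $X$.

Add to $X$ at most $2c$ further sets $Q_p$, so that it contains the ends of each path $P_j$ and a vertex of each hoop $P_j$.
Then add the $P_j$ themselves, one ear at a time.
Still $X$ is connected, and $X-W$ meets $W$ in boundedly many vertices.
Choose a 2-connected $W'\subseteq W$ that contains these vertices and those on the $P_j$, and is disjoint from a subwall of size $n$.
The set $X'=(X-W)\cup W'$ is connected and unbalanced.
Let $S'$ be the vertex set of the component of $\Om-V(X')$ containing the subwall.
\end{proof}

\begin{lem}\label{lem:wall}
There is an integer $w_0$ such that, for $M$, $e$, and $\Om$ as in Lemma \ref{lem:base}, if $\Om$ has tree-width at least $w_0$ then $M$ is a double pinch.
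\end{lem}

\begin{proof}
Let $N=M\setminus e$.
A large wall contains $t_0$ disjoint large subwalls, so by Theorem \ref{thm:hoops}, $\Om$ has a large balanced wall $W$.
By Lemma \ref{lem:shrink} we may assume that $W$ lies in a pocket $S$.
We apply that lemma a bounded number of further times, each time replacing $S$ and $W$ by the smaller pocket and wall.

\paragraph{Step 1. Removing hoops from $S$.}
Suppose $S$ contains a hoop.
Then $S$ contains either a hoop with at most one vertex in $W$, or a path meeting $W$ in just its ends whose union with $W$ is unbalanced.
Apply Lemma \ref{lem:shrink} to this hoop or path.
Then $S-S'$ contains a hoop.
So after fewer than $t_0$ such steps, $S$ contains no hoop.

Let $B$ be the set of links with both ends in $S$, and $Y$ the set of other edges meeting $S$.
By (F1) and (F5), $(F_S,Y,B)$ is a graphic cut of $N$.
The same holds for every smaller pocket.

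\paragraph{Step 2. Making $F_S$ an anchor.}
By Lemma \ref{lem:tutte}, $N/B$ is not graphic.
So it has a non-graphic restriction $K$ with no coloops and nullity at most five.
In $\Om/B$, the subgraph $K$ has minimum degree at least two and at most five more edges than vertices.
Hence $|K\cap Y|\le12$.
For each edge of $K\cap Y$, take a shortest path in $B$ from its end in $S$ to $W$, and apply Lemma \ref{lem:shrink} to these paths.
The resulting set $F_{S'}$ contains $K$, and also a tree in $B$ through all these ends.
Contracting the tree shows that $F_{S'}$ is not graphic.
So we may assume $F_S$ is an anchor.

\paragraph{Step 3. Making $F_S$ span $e$.}
Replace $W$ by a subwall met by at least five edges not in it.
Then the connected set $W\cup F_S\cup Q_p$ from the proof of Lemma \ref{lem:shrink} is not all of $E(N)$.
Extend it to a maximal proper connected subset $X$ of $E(N)$.
The complement $D$ of $X$ in $E(N)$ is a single ear of $X$.

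Choose $f\in D$ and a representation $\Psi$ of $M\setminus f$.
As $M$ is cosimple, $e$ lies in a circuit $C$ of $(M\setminus f)/X$, and $C\subseteq D+e$.
By (F3), there are edges $p_1,p_2\in X$ covering the vertices that $C$ shares with $X$ in $\Psi$.
So $e\in\cl(X'\cup D)$ for every anchor $X'\subseteq X$ containing $p_1$ and $p_2$.

Now apply Lemma \ref{lem:shrink} within $\Om[X]$, to the component of $\Om[X]-V(F_S)$ containing $W$.
Use as trivial paths the ends of $p_1$ and $p_2$, and the at most two vertices that $D$ shares with $X$ in $\Om$.
We obtain an anchor $X'$, with $F_S\cup\{p_1,p_2\}\subseteq X'\subseteq X$, such that $D$ is an ear of $X'$ and $X'\cup D$ is disjoint from a cycle of $W$.
Let $S$ be the vertex set of the component of $\Om-V(X'\cup D)$ containing that cycle.

\medskip
For this pocket, $(F_S+e,Y,B)$ is a graphic cut of $M$ in which $F_S+e$ is an anchor and $B$ contains a circuit.
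Theorem \ref{thm:cut} completes the proof.
\end{proof}

\subsection{The main results}

The excluded minors that are not large have bounded corank.
So they have bounded branch-width, and boundedly many elementary lifts turn them into free matroids.
We may therefore take $M$, $e$, and $\Om$ as in Lemma \ref{lem:base}.

\begin{proof}[Proof of Theorem \ref{thm:pinch}]
For each partition $(X,Y)$ of $E(\Om)$ we have $\sqcap(X,Y)\le|V(X)\cap V(Y)|$.
So if $\Om$ has tree-width less than $w_0$, then $M\setminus e$, and hence $M$, has bounded branch-width.
Otherwise Lemma \ref{lem:wall} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:near}]
Suppose first that $M$ is a double pinch, with framework $G$.
Let $G'$ be obtained from $G$ by identifying $a$ and $d$.
Every unbalanced cycle of $G$ contains $a$ or $d$, so each circuit of $M$ is a union of cycles of $G'$.
Thus $M(G')$ is a quotient of $M$ of rank $r(M)-2$, and so is obtained from $M$ by two elementary projections \cite[Section 7.3]{Oxley}.

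Otherwise $\Om$ has tree-width less than $w_0$, by Lemma \ref{lem:wall}.
The bags of a tree-decomposition that meet a given hoop form a subtree.
By Theorem \ref{thm:hoops} no $t_0$ of these subtrees are pairwise disjoint, so fewer than $t_0$ nodes meet them all.
Hence a set $A$ of fewer than $t_0w_0$ vertices meets every hoop.

Replacing $e$ by a coloop is an elementary lift of $M$.
Adding an unbalanced loop at a vertex and contracting it is an elementary projection.
After doing this at each vertex of $A$, we have a biased graph with no hoop, whose matroid is graphic by (F5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:minors}]
An elementary projection lowers each rank by $0$ or $1$, and an elementary lift raises each rank by $0$ or $1$.
So by Theorem \ref{thm:near}, every excluded minor satisfies the hypothesis of Lemma \ref{lem:far}, and we may take $t=10k+5$.
\end{proof}

\end{document}
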